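\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{lemma}{{\bf Lemma}}
\newtheorem{cor}{{\bf Corollary}}

\begin{document}

\title{TWISTED COXETER ELEMENTS OF INFINITE COXETER GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $W$ be an infinite irreducible Coxeter group and $\delta$ an
automorphism of its Coxeter graph. We prove that all powers of a twisted
Coxeter element of the semi--direct product
$W \leftthreetimes \langle \delta \rangle$ are reduced. This answers a
question of Soroko and extends theorems of Speyer and of He and Nie. We
also show that such an element generates its own centralizer, that it has
a real eigenvalue greater than $1$ unless $W$ is affine, and that two such
elements are conjugate exactly when they are related by rotations.
\end{abstract}

\maketitle

A Coxeter element of a Coxeter group $W$ is a product of all its generators,
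each taken once. Suppose that $W$ is infinite and irreducible. Then a Coxeter
element has infinite order, and it has a real eigenvalue greater than $1$ if
$W$ is not affine \cite{AC, How}. Speyer \cite{Spe}, extending a result of
Kleiner and Pelley \cite{KP}, proved that it is {\it straight}, that is, all
its powers are reduced. H.~Eriksson and K.~Eriksson \cite{EE1} described the
conjugacy classes of Coxeter elements, and Hollenbach and Wegener \cite{HW}
found their centralizers.

Let $\delta$ be an automorphism of the Coxeter graph. If $c$ is a product of
one generator from each orbit of $\delta$, then the element $c\delta$ of
$W \leftthreetimes \langle \delta \rangle$ is called a {\it twisted Coxeter
element}. For finite groups these elements were studied by Springer
\cite{Spr}. For affine groups He and Nie \cite[Proposition~3.1]{HN} proved
that they are straight. Recently Soroko \cite[Question~3]{Sor} asked whether,
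in an arbitrary infinite irreducible Coxeter group, a twisted Coxeter element
has infinite order and, more strongly, whether it is straight.

In this paper both questions are answered in the affirmative. The arguments of
\cite{Spe, EE2} use the fact that in a power of a Coxeter element any two
adjacent generators alternate. This fails in the twisted case, since adjacent
generators can lie in orbits of different sizes. We instead regard the
reflection representation as a module over the polynomial ring in $c\delta$ and
find its generators and defining relations (Theorem~\ref{th1}). From this
presentation we obtain a linear function which is positive on the roots of all
powers of $c\delta$, and straightness follows (Theorem~\ref{th2}). The use of
such a function to recognize reduced words comes from the numbers game of
Mozes \cite{Moz}, and the use of Perron--Frobenius theory for Coxeter elements
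goes back to \cite{AC, How}.

In the last section we extend the results of \cite{EE1} and \cite{HW} to twisted
Coxeter elements (Theorems~\ref{th3} and~\ref{th4}). There we sort the roots by
the signs along their orbits, as Krammer \cite{Kra} does, and use greatest common
prefixes, as in the conjugacy problem for braids \cite{EM}. Marquis
\cite{Mar1, Mar2} has developed a general geometric theory of straight elements
and cyclic shifts. It gives another proof of Speyer's theorem and is closely
related to Theorem~\ref{th3}. Our proofs do not depend on it.

\section{Coxeter groups and twisted Coxeter elements}

Here we fix notation and collect the standard facts that will be used. They
can be found in \cite[Ch.~3, 4]{BB} and \cite[Ch.~5, 6]{Hum}.

\subsection{Roots and lengths}

Let $(W,S)$ be a Coxeter system with $S$ finite and non-empty, and let $m(s,t)$
be the order of $st$. Put
$$
a(s,s) = 0, \qquad a(s,t) = 2 \cos \frac{\pi}{m(s,t)}, \quad s \neq t,
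$$
where $a(s,t) = 2$ if $m(s,t) = \infty$. The Coxeter graph has vertex set $S$,
and $s$, $t$ are adjacent if $a(s,t) > 0$. The group $W$ acts on the real vector
space $V$ with basis $\alpha_s$, $s \in S$, by the rules
\begin{equation}
s \alpha_s = - \alpha_s, \qquad
s \alpha_t = \alpha_t + a(s,t) \, \alpha_s, \quad t \neq s. \label{eq1}
\end{equation}
Thus $s$ changes only the $\alpha_s$--coordinate of a vector. The images of the
basis vectors under $W$ are the {\it roots}. A root $\alpha$ is either positive
(all coordinates are non-negative; we write $\alpha > 0$) or negative.

Let $\delta$ be a permutation of $S$ which preserves the numbers $m(s,t)$, and
let $d$ be its order. It defines an automorphism of $W$, and we form the
semi--direct product
$$
\widetilde{W} = W \leftthreetimes \langle \delta \rangle, \qquad
\delta x \delta^{-1} = \delta(x), \quad x \in W.
$$
This group acts on $V$ if we put $\delta \alpha_s = \alpha_{\delta(s)}$. The
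length function of $W$ is extended by $\ell(x \delta^k) = \ell(x)$. For
$x \in \widetilde{W}$ the set
$$
N(x) = \{ \alpha > 0 ~\vert~ x^{-1} \alpha < 0 \}
$$
consists of $\ell(x)$ roots. It follows that the action of $\widetilde{W}$ on
$V$ is faithful.

The {\it roots of a word} $t_1 t_2 \ldots t_p$ over $S$ are
$$
\gamma_k = t_1 \ldots t_{k-1} \alpha_{t_k}, \qquad k = 1, \ldots, p.
$$
If the word is reduced, then they are distinct and form the set
$N(t_1 \ldots t_p)$. If $t_1 \ldots t_{k-1}$ is reduced and $t_1 \ldots t_k$ is
not, then $\gamma_k < 0$, and so $-\gamma_k \in N(t_1 \ldots t_{k-1})$. Hence
{\it a word is reduced if no two of its roots are opposite}.

A word whose letters are distinct is reduced. All reduced words of the same
element are obtained from it by interchanging neighbouring commuting letters.

The equality $\ell(xy) = \ell(x) + \ell(y)$ holds if and only if all roots in
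$xN(y)$ are positive, and then
\begin{equation}
N(xy) = N(x) \sqcup x N(y). \label{eq2}
\end{equation}
We write $x \leq y$ if $N(x) \subseteq N(y)$. This is equivalent to
$\ell(y) = \ell(x) + \ell(x^{-1}y)$. On $W$ it is the weak order, and on
$\widetilde{W}$ it ignores right factors $\delta^k$. Any two elements have a
greatest common lower bound \cite[Theorem~3.2.1]{BB}.

\subsection{Finite, affine and indefinite groups}

We call the triple $(W,S,\delta)$ {\it connected} if $\delta$ permutes the
components of the Coxeter graph transitively. This is so for every $\delta$ if
$W$ is irreducible.

We need two parts of the Perron--Frobenius theorem \cite[Ch.~8]{HJ}. An
irreducible non-negative matrix has a positive eigenvector belonging to its
spectral radius. If a non-negative matrix has a positive left or right
eigenvector, then the corresponding eigenvalue is its spectral radius.

Let the triple be connected, and let $\mu$ be the spectral radius of the matrix
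$(a(s,t))$. The components of the graph are isomorphic, so this matrix has a
positive eigenvector with eigenvalue $\mu$. Averaging it over
$\langle \delta \rangle$, we get numbers $v(s) > 0$ such that
\begin{equation}
v(\delta(s)) = v(s), \qquad
\sum_{s \in S} v(s) \, a(s,t) = \mu \, v(t), \quad t \in S. \label{eq3}
\end{equation}
The group $W$ is finite if and only if $\mu < 2$. If $\mu = 2$, its components
are affine, and we call $W$ {\it affine}. If $\mu > 2$, we call $W$
{\it indefinite}. An affine group acts on the quotient of $V$ by its subspace of
fixed vectors through a finite group. Therefore in the affine case every element
of $\widetilde{W}$ has a unipotent power.

\subsection{Twisted Coxeter elements}

Let $r$ be the number of orbits of $\delta$ on $S$. A {\it twisted Coxeter
element} is an element
$$
w = c \, \delta, \qquad c = s_1 s_2 \ldots s_r,
$$
where $s_1, \ldots, s_r$ lie in different orbits. Denote the orbit of $s_i$ by
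$O_i$ and its size by $d_i$. We have $\ell(w) = r$ and
$$
w^k = c \; \delta(c) \ldots \delta^{k-1}(c) \; \delta^k, \qquad k \geq 1.
$$
The element $w$ is {\it straight} if $\ell(w^k) = kr$ for all $k \geq 1$. This
means that every initial segment of the infinite word
$$
c_{\infty} = s_1 \ldots s_r \; \delta(s_1) \ldots \delta(s_r) \;
\delta^2(s_1) \ldots \delta^2(s_r) \ldots
$$
is reduced. We number the positions in $c_{\infty}$ by the pairs $(k,i)$,
$k \geq 0$, $1 \leq i \leq r$, in lexicographic order. Put
$$
\beta_i = s_1 \ldots s_{i-1} \alpha_{s_i}, \qquad i = 1, \ldots, r,
$$
so that $N(w) = \{ \beta_1, \ldots, \beta_r \}$. The letter in position $(k,i)$
is $\delta^k(s_i)$, and the root in this position is $w^k \beta_i$.

\section{Generators and defining relations of the reflection module}

Fix a twisted Coxeter element $w$ and consider $V$ as an
$\mathbb{R}[z]$--module in which $z$ acts as $w$. In this section we find a
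presentation of this module. The triple $(W,S,\delta)$ is arbitrary.

\begin{lemma} \label{lem1}
Let $\gamma_1, \gamma_2, \ldots$ be the roots of a word $t_1 t_2 \ldots$, and let
$j < k$ be two consecutive positions of the letter $s$. Then
$$
\gamma_j + \gamma_k = \sum_{j < l < k} a(s, t_l) \, \gamma_l.
$$
\end{lemma}

\begin{proof}
Put $x_l = t_1 \ldots t_l$. Then $x_j \alpha_s = -\gamma_j$ and
$x_{k-1} \alpha_s = \gamma_k$. For $j < l < k$ we have $t_l \neq s$, and
(\ref{eq1}) gives
$$
x_l \alpha_s - x_{l-1} \alpha_s = a(s,t_l) \, \gamma_l.
$$
It remains to add these equalities.
\end{proof}

The letter $s_i$ occurs in $c_{\infty}$ in position $(0,i)$, and next in position
$(d_i,i)$. A position $(k,j)$ lies strictly between them exactly when $k$
belongs to the set
$$
I_{ij} = \left\{
\begin{array}{ll}
\{ 1, \ldots, d_i \}, & j < i, \\
\{ 1, \ldots, d_i - 1 \}, & j = i, \\
\{ 0, \ldots, d_i - 1 \}, & j > i.
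\end{array} \right.
$$
Define the polynomials
$$
p_{ij}(z) = \sum_{k \in I_{ij}} a(s_i, \delta^k(s_j)) \, z^k,
\qquad 1 \leq i, j \leq r,
$$
and let $P(z) = (p_{ij}(z))$. Their coefficients are non-negative, and
\begin{equation}
\deg p_{ij} \leq d_i, \qquad
\deg p_{ij} < d_i \quad \mbox{for } j \geq i. \label{eq4}
\end{equation}

\begin{theorem} \label{th1}
The $\mathbb{R}[z]$--module $V$ has generators $\beta_1, \ldots, \beta_r$ and
defining relations
\begin{equation}
(1 + z^{d_i}) \, \beta_i = \sum_{j=1}^r p_{ij}(z) \, \beta_j,
\qquad i = 1, \ldots, r. \label{eq5}
\end{equation}
The characteristic polynomial of $w$ on $V$ is
$$
\chi(z) = \det \bigl( {\rm diag}(1 + z^{d_1}, \ldots, 1 + z^{d_r}) - P(z) \bigr).
$$
\end{theorem}

\begin{proof}
The relations (\ref{eq5}) hold by Lemma~\ref{lem1}, applied to the positions
$(0,i)$ and $(d_i,i)$ of $c_{\infty}$.

Every $s \in S$ occurs in $c_{\infty}$. The root in the first position of $s$ is
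$\alpha_s$ plus a linear combination of the vectors $\alpha_t$ for the letters
$t$ which occur earlier. So these roots form a basis of $V$. Each of them has the
form $w^k \beta_i$, hence the $\beta_i$ generate the module.

Let $V'$ be the module defined by the relations (\ref{eq5}). By (\ref{eq4}), the
$i$th row of the matrix of relations has degree $d_i$, and the coefficients of
$z^{d_i}$ in these rows form a lower unitriangular matrix. Therefore $\chi(z)$ is
monic of degree $d_1 + \cdots + d_r = |S|$. The Smith normal form shows that $V'$
has dimension $|S|$ over $\mathbb{R}$ and that $\chi$ is the characteristic
polynomial of $z$ on $V'$. The natural epimorphism $V' \longrightarrow V$ is thus
an isomorphism.
\end{proof}

At $z = 1$ the matrix $P(z)$ can be read off from the Coxeter graph.

\begin{lemma} \label{lem2}
For all $i$, $j$ we have
$$
p_{ij}(1) = \sum_{s \in O_i} a(s, s_j).
$$
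If the triple $(W,S,\delta)$ is connected, then the matrix $P(z)$ is irreducible
for every real $z > 0$, and the spectral radius of $P(1)$ equals $\mu$.
\end{lemma}

\begin{proof}
Since $a(s_i,s_i) = 0$, we may add $0$ to $I_{ii}$ without changing $p_{ii}$.
Then each $I_{ij}$ consists of $d_i$ consecutive integers. As $k$ runs through
it, $\delta^{-k}(s_i)$ runs once through $O_i$. The formula now follows from
$$
a(s_i, \delta^k(s_j)) = a(\delta^{-k}(s_i), s_j).
$$

In particular, $p_{ij} \neq 0$ if and only if some edge joins $O_i$ to $O_j$. If
the triple is connected, then $S$ is not a disjoint union of two non-empty
$\delta$--invariant sets with no edges between them. So $P(z)$ is irreducible.
Finally, by (\ref{eq3}),
$$
\sum_{i=1}^r v(s_i) \, p_{ij}(1) = \sum_{s \in S} v(s) \, a(s,s_j) = \mu \, v(s_j).
$$
Thus $P(1)$ has a positive left eigenvector with eigenvalue $\mu$.
\end{proof}

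\section{The powers of a twisted Coxeter element}

We can now state our main result.

\begin{theorem} \label{th2}
Let the triple $(W,S,\delta)$ be connected, let $W$ be infinite, and let $w$ be a
twisted Coxeter element. Then:

1) there are a number $\lambda \geq 1$ and a linear function $\xi$ on $V$ such
that
$$
\xi \circ w = \lambda \, \xi, \qquad \xi(\beta_i) > 0, \quad i = 1, \ldots, r,
$$
and $\lambda > 1$ if $W$ is indefinite;

2) the element $w$ is straight, and in particular it has infinite order.
\end{theorem}

We first go through an example in which adjacent generators do not alternate.

\subsection{The case of a star}

Let the Coxeter graph consist of a vertex $s$ joined to $t_1, \ldots, t_n$, where
$m(s,t_i) = 3$, and let $\delta$ permute the $t_i$ cyclically. For $c = s t_1$
we have
$$
c_{\infty} = s \, t_1 \, s \, t_2 \ldots s \, t_n \, s \, t_1 \ldots
$$
Only one of the $n$ neighbours of $s$ appears between two consecutive letters
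$s$. The relations (\ref{eq5}) are
$$
(1 + z) \, \beta_1 = \beta_2, \qquad
(1 + z^n) \, \beta_2 = (z + z^2 + \cdots + z^n) \, \beta_1,
$$
and
$$
\chi(z) = (1+z)(1+z^n) - (z + z^2 + \cdots + z^n), \qquad \chi(1) = 4 - n.
$$
For $n = 3$ the group is finite of type $D_4$, and $\chi(z) = z^4 - z^2 + 1$. For
$n \geq 4$ the polynomial $\chi$ has a real root $\lambda \geq 1$. The values
$\xi(\beta_1) = 1$ and $\xi(\beta_2) = 1 + \lambda$ then satisfy both relations
with $z = \lambda$, and they define the required function.

\subsection{The proof of Theorem \ref{th2}}

For real $z \geq 1$ consider the non-negative matrix
$$
M(z) = \left( \frac{p_{ij}(z)}{1 + z^{d_i}} \right)_{1 \leq i,j \leq r}.
$$
Its spectral radius $f(z)$ depends continuously on $z$. Since $W$ is infinite,
Lemma~\ref{lem2} gives
$$
f(1) = \mu / 2 \geq 1.
$$
By (\ref{eq4}), as $z \to \infty$ the matrix $M(z)$ tends to a strictly lower
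triangular matrix, and so $f(z) \to 0$. Hence $f(\lambda) = 1$ for some
$\lambda \geq 1$. If $W$ is indefinite, then $f(1) > 1$, and therefore
$\lambda > 1$.

The matrix $M(\lambda)$ is irreducible by Lemma~\ref{lem2}. So it fixes a vector
$(u_1, \ldots, u_r)$ with positive coordinates. In other words,
$$
(1 + \lambda^{d_i}) \, u_i = \sum_{j=1}^r p_{ij}(\lambda) \, u_j,
\qquad i = 1, \ldots, r.
$$
Make $\mathbb{R}$ an $\mathbb{R}[z]$--module by letting $z$ act as multiplication
by $\lambda$. By Theorem~\ref{th1}, the map $\beta_i \longmapsto u_i$ extends to
a module homomorphism $\xi : V \longrightarrow \mathbb{R}$. This proves 1).

The root of $c_{\infty}$ in position $(k,i)$ is $w^k \beta_i$, and
\begin{equation}
\xi(w^k \beta_i) = \lambda^k u_i > 0. \label{eq6}
\end{equation}
Consequently no two roots of $c_{\infty}$ are opposite, and every initial segment
of $c_{\infty}$ is reduced. This proves 2). \qed

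\medskip

The connectedness assumption is easily removed.

\begin{cor} \label{cor1}
Let $(W,S)$ be any Coxeter system of finite rank and $\delta$ any automorphism of
its Coxeter graph. A twisted Coxeter element has infinite order if and only if
$W$ is infinite. It is straight if and only if all irreducible components of $W$
are infinite.
\end{cor}

\begin{proof}
Write $W = W_1 \times \cdots \times W_q$ according to the orbits of $\delta$ on
the set of components of the graph. Then $c = c_1 \ldots c_q$, where each
$c_j \delta$ is a twisted Coxeter element for $W_j$, and
$$
\ell((c\delta)^k) = \sum_{j=1}^q \ell((c_j \delta)^k).
$$
The $j$th term equals $k \, \ell(c_j)$ if $W_j$ is infinite, and it is bounded if
$W_j$ is finite.
\end{proof}

The type of a connected triple can be recognized from any of its twisted Coxeter
elements.

\begin{cor} \label{cor2}
Let $w$ be a twisted Coxeter element of a connected triple. If $W$ is finite,
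then $w$ has finite order. If $W$ is affine, then $w$ has infinite order and all
its eigenvalues are roots of unity. If $W$ is indefinite, then $w$ has a real
eigenvalue greater than $1$.
\end{cor}

\begin{proof}
In the affine case some power of $w$ is unipotent. The assertions on the order
and on the indefinite case follow from Theorem~\ref{th2}.
\end{proof}

\section{Conjugacy classes and centralizers}

In this section the triple $(W,S,\delta)$ is connected and $W$ is infinite. Thus
all twisted Coxeter elements are straight.

\subsection{Rotations}

Let $w = c\delta$ be a twisted Coxeter element, and let $s \in S$ satisfy
$s \leq w$. Then $c$ has a reduced word $s_1 s_2 \ldots s_r$ with $s_1 = s$, and
$$
s w s = s_2 \ldots s_r \, \delta(s_1) \, \delta
$$
is again a twisted Coxeter element. We call it the {\it rotation} of $w$ at $s$.
An element $g \in W$ is {\it admissible} for $w$ if $g = t_1 \ldots t_p$,
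$p \geq 0$, where $w$ can be rotated at $t_1$, the result can be rotated at
$t_2$, and so on. These rotations lead from $w$ to $g^{-1} w g$.

\begin{theorem} \label{th3}
Let $w$ and $w'$ be twisted Coxeter elements. If $g \in W$ and
$g^{-1} w g = w'$, then $w^{dk} g$ is admissible for $w$ for all sufficiently
large $k$. Hence $w$ and $w'$ are conjugate in $\widetilde{W}$ if and only if
$w'$ can be obtained from $w$ by a sequence of rotations.
\end{theorem}

The proof is divided into four lemmas.

\begin{lemma} \label{lem3}
A vector fixed by a twisted Coxeter element is fixed by $W$.
\end{lemma}

\begin{proof}
Let $c \delta x = x$, where $x \in V$ and $c = s_1 \ldots s_r$. The vector
$\delta x - x = c^{-1} x - x$ lies in the span of
$\alpha_{s_1}, \ldots, \alpha_{s_r}$. The sum of its coordinates over each orbit
is zero, and each orbit contains just one $s_i$. Therefore $\delta x = x$ and
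$cx = x$.

Now $s_1 x - x = s_2 \ldots s_r x - x$. The left side is a multiple of
$\alpha_{s_1}$, and the right side lies in the span of
$\alpha_{s_2}, \ldots, \alpha_{s_r}$. So both are zero. Repeating the argument,
we get $s_i x = x$ for all $i$. Since $\delta x = x$, all generators
$\delta^k(s_i)$ fix $x$.
\end{proof}

For a twisted Coxeter element $w$ put
$$
\Psi(w) = \{ w^k \beta ~\vert~ k \in \mathbb{Z}, ~ \beta \in N(w) \}.
$$

\begin{lemma} \label{lem4}
If $\beta \in N(w)$, then the roots $w^k \beta$ are distinct, positive for
$k \geq 0$ and negative for $k < 0$. If a root does not belong to
$\Psi(w) \cup -\Psi(w)$, then all roots in its $\langle w \rangle$--orbit have
the same sign.
\end{lemma}

\begin{proof}
Since $w$ is straight,
\begin{equation}
N(w^k) = \{ w^j \beta ~\vert~ 0 \leq j < k, ~ \beta \in N(w) \},
\qquad k \geq 1. \label{eq7}
\end{equation}
So $w^j \beta > 0$ for $j \geq 0$. Also $w^{-k} \beta < 0$ for $k \geq 1$,
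because $\beta \in N(w^k)$. This sequence of signs is not periodic, so the roots
$w^k \beta$ are distinct.

If the sign is not constant on an orbit, then the orbit contains a root $\alpha$
such that $\alpha$ and $w^{-1}\alpha$ have opposite signs. Then $\alpha$ or
$-\alpha$ lies in $N(w)$.
\end{proof}

Thus $\Psi(w)$ is exactly the set of roots $\alpha$ for which $w^k \alpha > 0$
and $w^{-k} \alpha < 0$ for all large $k$.

\begin{lemma} \label{lem5}
Let $w$ and $w' = g^{-1} w g$ be twisted Coxeter elements, $g \in W$. Then
$$
\Psi(w') = g^{-1} \Psi(w), \qquad N(g) \subseteq \Psi(w) \cup -\Psi(w).
$$
\end{lemma}

\begin{proof}
The element $g^{-1}$ changes the sign of only finitely many roots. Let
$\alpha \in \Psi(w)$. The roots $w^k \alpha$ are distinct, so
$(w')^k g^{-1} \alpha = g^{-1} w^k \alpha$ has the same sign as $w^k \alpha$ for
all but finitely many $k$. Hence $g^{-1} \alpha \in \Psi(w')$. The opposite
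inclusion follows by symmetry.

Let $Z$ be the set of roots of $N(g)$ outside $\Psi(w) \cup -\Psi(w)$, and let
$\alpha \in Z$. Then $g^{-1} \alpha$ lies outside $\Psi(w') \cup -\Psi(w')$. By
Lemma~\ref{lem4},
$$
w \alpha > 0, \qquad g^{-1} w \alpha = w' g^{-1} \alpha < 0.
$$
So $w$ permutes the finite set $Z$ and fixes the sum $x$ of its elements. By
Lemma~\ref{lem3} we have $g^{-1} x = x$. But $x$ is a sum of positive roots, and
$g^{-1} x$ is a sum of negative roots. This is possible only if $Z$ is empty.
\end{proof}

\begin{lemma} \label{lem6}
Under the assumptions of Lemma~\ref{lem5}, if $N(g) \subseteq \Psi(w)$, then $g$
is admissible for $w$.
\end{lemma}

\begin{proof}
We use induction on $\ell(g)$ and may assume that $g \neq 1$. By
Lemma~\ref{lem4}, each root of $N(g)$ has the form $w^j \beta$ with $j \geq 0$
and $\beta \in N(w)$. Hence $g \leq w^k$ for large $k$, by (\ref{eq7}). Also all
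roots of $wN(g)$ are positive, so that
$$
\ell(wg) = r + \ell(g).
$$
As $wg = gw'$ and $\ell(w') = r$, this shows that $w \leq wg$ and $g \leq wg$.

Let $k \geq 1$ be the least number for which some $s \in S$ satisfies $s \leq g$
and $s \leq w^k$. Suppose that $k \geq 2$, and let $y$ be a greatest common lower
bound of $wg$ and $w^k$. Then $w \leq y$ and $s \leq y$, whereas $s \not\leq w$
by the choice of $k$. Therefore
$$
y = wx, \qquad \ell(y) = r + \ell(x), \qquad \ell(x) > 0.
$$
By (\ref{eq2}), the inequalities $wx \leq wg$ and $wx \leq w^k$ give $x \leq g$
and $x \leq w^{k-1}$. Any generator $s' \leq x$ then contradicts the minimality
of $k$.

Thus $k = 1$, and $w$ can be rotated at $s$. Put $w_1 = sws$ and $g_1 = sg$. Then
$g_1^{-1} w_1 g_1 = w'$ and $\ell(g_1) < \ell(g)$. By (\ref{eq2}) and
Lemma~\ref{lem5},
$$
N(g_1) \subseteq s N(g) \subseteq s \Psi(w) = \Psi(w_1).
$$
By induction $g_1$ is admissible for $w_1$, and so $g = s g_1$ is admissible
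for $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The element $g_k = w^{dk} g$ belongs to $W$ and conjugates $w$ to $w'$. Choose
$k$ so large that the finite set $N(g)$ contains no root $-w^{-l} \beta$ with
$l > dk$ and $\beta \in N(w)$.

A positive root in $-\Psi(w)$ has the form $\alpha = -w^{-j} \beta$ with
$j \geq 1$ and $\beta \in N(w)$. The root $w^{-dk} \alpha$ is positive and does
not lie in $N(g)$. So $g_k^{-1} \alpha > 0$, that is, $\alpha \notin N(g_k)$. By
Lemma~\ref{lem5} we get $N(g_k) \subseteq \Psi(w)$, and $g_k$ is admissible by
Lemma~\ref{lem6}.

For the last assertion note that $\widetilde{W} = \langle w \rangle W$. Hence an
element which is conjugate to $w$ in $\widetilde{W}$ is conjugate to it by an
element of $W$.
\end{proof}

\subsection{The centralizer}

To compare the roots of different twisted Coxeter elements we index them by
orbits. For $w = s_1 \ldots s_r \delta$ and the orbit $O$ containing $s_i$, put
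$$
\beta_O(w) = s_1 \ldots s_{i-1} \alpha_{s_i}.
$$
This root is unchanged when two neighbouring commuting letters are interchanged.
So it depends only on $w$ and $O$.

\begin{lemma} \label{lem7}
If $g$ is admissible for $w$, then for every orbit $O$ there is an integer
$n_O \geq 0$ such that
$$
g \, \beta_O(g^{-1} w g) = w^{n_O} \beta_O(w).
$$
\end{lemma}

\begin{proof}
Consider one rotation $w_1 = s_1 w s_1 = s_2 \ldots s_r \delta(s_1) \delta$. If
$s_1 \notin O$, then $s_1 \beta_O(w_1) = \beta_O(w)$. If $s_1 \in O$, then
$$
s_1 \beta_O(w_1) = s_1 \ldots s_r \alpha_{\delta(s_1)} = w \alpha_{s_1}
= w \beta_O(w).
$$
Since $s_1 w_1^n = w^n s_1$ for all $n$, the lemma follows by induction on the
number of rotations.
\end{proof}

\begin{theorem} \label{th4}
The centralizer in $\widetilde{W}$ of a twisted Coxeter element $w$ is the
infinite cyclic group $\langle w \rangle$.
\end{theorem}

\begin{proof}
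Let $g$ commute with $w$. After multiplying $g$ by a power of $w$, we may assume
that $g \in W$ and, by Theorem~\ref{th3}, that $g$ is admissible for $w$.
Lemma~\ref{lem7} gives $g \beta_i = w^{n_i} \beta_i$ for $i = 1, \ldots, r$. Let
$n$ be the least of the $n_i$, and put $h = w^{-n} g$. Then $h$ commutes with
$w$ and
$$
h \beta_i = w^{e_i} \beta_i, \qquad e_i = n_i - n \geq 0,
$$
where at least one $e_i$ is zero.

Suppose that $e_i = 0$. Applying $h^l$, $l \geq 0$, to the relation (\ref{eq5}),
we obtain
$$
\beta_i + w^{d_i} \beta_i = \sum_{j=1}^r p_{ij}(w) \, w^{l e_j} \beta_j.
$$
The left side does not depend on $l$. The right side is a combination of positive
roots with non-negative coefficients. Therefore, if $z^k$ occurs in $p_{ij}$,
then the sequence of vectors
\begin{equation}
w^{k + l e_j} \beta_j, \qquad l = 0, 1, 2, \ldots, \label{eq8}
\end{equation}
is bounded.

Assume that $e_j > 0$ for such a $j$. If $W$ is indefinite, then $\lambda > 1$,
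and by (\ref{eq6}) the function $\xi$ is unbounded on the sequence (\ref{eq8}).
If $W$ is affine, choose $K \geq 1$ such that $w^K$ is unipotent. On the
multiples $l$ of $K$ the sequence (\ref{eq8}) is a polynomial function of $l$. It
is not constant, by Lemma~\ref{lem4}, so it is again unbounded. Both cases give a
contradiction.

We have shown that $e_i = 0$ and $p_{ij} \neq 0$ imply $e_j = 0$. The matrix
$P(1)$ is irreducible, so all $e_j$ are zero. Thus $h$ is an automorphism of the
$\mathbb{R}[z]$--module $V$ which fixes its generators. Since the action on $V$
is faithful, $h = 1$ and $g = w^n$.
\end{proof}

The power $w^n$ lies in $W$ exactly when $d$ divides $n$. So in terms of the
group $W$ itself the theorem reads as follows.

\begin{cor} \label{cor3}
Let $c\delta$ be a twisted Coxeter element. The solutions $g \in W$ of the
equation $g^{-1} \, c \, \delta(g) = c$ form an infinite cyclic group. It is
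generated by the element $c \, \delta(c) \ldots \delta^{d-1}(c)$, which has
length $dr$.
\end{cor}

We finish with two questions which our results leave open.

{\bf Problems.} 1) Express the number of conjugacy classes of twisted Coxeter
elements in terms of the Coxeter graph and the action of $\delta$ on it.\\
2) Let $A$ be the Artin group of $(W,S)$. Does the positive lift of a twisted
Coxeter element generate its own centralizer in
$A \leftthreetimes \langle \delta \rangle$?

\end{document}
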